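\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\cBF}{\mathcal{BF}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\pr}{\mathrm{pr}}
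\newcommand{\CG}{\mathrm{CG}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\mom}{\mathrm{mom}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Signed Beilinson--Flach classes]{A direct construction of signed Beilinson--Flach classes for non-ordinary symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k+2$ and level prime to $p$ with $a_p(f)=0$. B\"uy\"ukboduk, Lei and Venkat proved that the four unbounded Beilinson--Flach Euler systems of a twist of $f\otimes f$ factor into integral signed Euler systems. We give a short proof of their theorem, under weaker hypotheses. The required vanishing outside the geometric range is read off from the construction of the classes. It comes down to the fact that a monomial of degree at most $2k+1$ in two variables has degree at most $k$ in one of them. No $L$-values, Selmer groups or $p$-adic Hodge theory are used.
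\end{abstract}

\subjclass[2020]{11R23 (primary); 11F11, 11F80 (secondary)}
\keywords{Iwasawa theory, Beilinson--Flach elements, symmetric squares, non-ordinary primes}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $p\ge5$ be a prime, and let $f$ be a normalized cuspidal newform of weight $k+2\ge 2$, level $N$ prime to $p$ and nebentype $\epsilon_f$, such that $a_p(f)=0$. The roots $\pm\alpha$ of its Hecke polynomial at $p$ both have valuation $(k+1)/2$. Let $\chi$ be a Dirichlet character of conductor $N_\chi$ prime to $Np$. Our coefficient field is a finite extension $E$ of $\QQ_p$ containing $\alpha$, the coefficients of $f$ and the values of $\chi$; it has ring of integers $\cO$ and uniformizer $\varpi$. (Remark~\ref{rk:descent} removes the requirement $\alpha\in E$.) Choose a stable lattice $R_f$ in Deligne's representation $W_f$ and put
\[
T=R_f^*\otimes R_f^*(1+\chi),\qquad W=T\otimes_\cO E .
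\]

Write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)$ and $\Lambda=\cO[[\Gamma]]$, and let $\cH_{k+1}$ be the $\Lambda$-module of $E$-valued distributions of order $k+1$ on $\Gamma$. A superscript $\iota$ on a $\Lambda$-module means that $G_\QQ$ acts through the inverse of $G_\QQ\to\Gamma\subset\Lambda^\times$. For a number field $K$ we set $\HIw(K,T)=H^1(K,T\otimes\Lambda^\iota)$ and $\HIw(K,W)=\HIw(K,T)[1/p]$.

Fix an auxiliary integer $c>1$ prime to $6pNN_\chi$. Let $\cR$ be the set of square-free positive integers prime to $cpNN_\chi$. For $m\in\cR$, let $\QQ(m)$ be the maximal $p$-extension of $\QQ$ in $\QQ(\mu_m)$. The work of Loeffler and Zerbes \cite{LZ} provides four collections of Beilinson--Flach elements
\[
\BF^{\lambda,\mu}_{m,\chi}\in H^1(\QQ(m),W\otimes\cH_{k+1}^\iota),\qquad \lambda,\mu\in\{\pm\alpha\}
\]
(see Definition~\ref{def:twist}). They satisfy distribution relations in $m$ but are unbounded in the cyclotomic direction. The problem is to extract integral classes from them by dividing by logarithms.

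\subsection{Main results}
Let $\gamma$ be a topological generator of $\Gal(\QQ(\mu_{p^\infty})/\QQ(\mu_p))$ and put $\gamma_j=\chi_\cyc(\gamma)^{-j}\gamma$. Following Pollack \cite{Pol}, consider the following elements of $\cH_{k+1}$:
\[
\log^+=\prod_{j=1}^{2k+2}\frac1p\prod_{i\ge1}\frac{\Phi_{p^{2i}}(\gamma_j)}{p},\qquad
\log^-=\prod_{j=1}^{2k+2}\frac1p\prod_{i\ge1}\frac{\Phi_{p^{2i-1}}(\gamma_j)}{p},\qquad
\log^\bullet=\log^\circ=\prod_{j=1}^{k+1}\log_p(\gamma_j).
\]
In \cite{BLV} they are called $\log^{+,(1)}_{p,2k+2}$, $\log^{-,(1)}_{p,2k+2}$ and $\log^{(1)}_{p,k+1}$. We need a single hypothesis.
\begin{itemize}
\item[\textbf{(H0)}] $H^0(\QQ(\mu_p),T/\varpi T)=0$.
\end{itemize}

\begin{lthm}[\S\ref{sec:proofA}]\label{thmA}
Assume \textup{\textbf{(H0)}}. For each $m\in\cR$ there are unique classes $\BF^\clubsuit_{m,\chi}\in\HIw(\QQ(m),W)$, where $\clubsuit\in\{+,-,\bullet,\circ\}$, such that
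\begin{equation}\label{eq:main}
\begin{pmatrix}
1&1&1&1\\
\alpha^2&\alpha^2&-\alpha^2&-\alpha^2\\
2\alpha&-2\alpha&0&0\\
0&0&-2\alpha&2\alpha
\end{pmatrix}
\begin{pmatrix}
\BF^{\alpha,\alpha}_{m,\chi}\\ \BF^{-\alpha,-\alpha}_{m,\chi}\\ \BF^{\alpha,-\alpha}_{m,\chi}\\ \BF^{-\alpha,\alpha}_{m,\chi}
\end{pmatrix}
=
\begin{pmatrix}
\log^+\BF^+_{m,\chi}\\ \log^-\BF^-_{m,\chi}\\ \log^\bullet\BF^\bullet_{m,\chi}\\ \log^\circ\BF^\circ_{m,\chi}
\end{pmatrix}.
\end{equation}
They satisfy the same Euler system distribution relations as the $\BF^{\lambda,\mu}_{m,\chi}$. There is a power $C$ of $p$, independent of $m$ and $\clubsuit$, such that $C\cdot\BF^\clubsuit_{m,\chi}\in\HIw(\QQ(m),T)$.
\end{lthm}

\begin{remark}
This contains the main theorem of B\"uy\"ukboduk, Lei and Venkat \cite[Theorem~A]{BLV}, because their hypotheses $(\Psi_1)$ and \textbf{(Im)} imply \textbf{(H0)}; see Lemma~\ref{lem:H0}. We do not need their non-vanishing hypothesis \textbf{(NV)}, their hypothesis $(\Psi_2)$, the inequality $p>k+1$, the evenness of $\chi$, or the restriction of $m$ to their set $\mathcal N_\chi$. The applications to main conjectures in \cite{BLV} involve further arguments, which we do not revisit.
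\end{remark}

For a character $\eta$ of $\Gamma$ and $z\in H^1(K,W\otimes\cH_{k+1}^\iota)$, write $z(\eta)\in H^1(K,W(\eta^{-1}))$ for the specialization of $z$, with scalars extended as necessary. The difficulty in Theorem~\ref{thmA} is that $\log^\pm$ has zeros at characters $\chi_\cyc^j\theta$ (with $\theta$ of finite order) for every $1\le j\le 2k+2$. The Beilinson--Flach elements, however, interpolate motivic classes only in the \emph{geometric range} $1\le j\le k+1$. The next result covers the whole range.

\begin{lthm}[\S\ref{sec:proofB}]\label{thmB}
Let $m\in\cR$, let $1\le j\le 2k+2$, and let $\theta$ be a finite-order character of $\Gamma$ of conductor $p^n$ with $n\ge2$. Then
\[
\sum_{\lambda,\mu\in\{\pm\alpha\}}(\lambda\mu)^{n+1}\,\BF^{\lambda,\mu}_{m,\chi}(\chi_\cyc^{j}\theta)=0 .
\]
\end{lthm}

\subsection{Review of earlier work}
Division by plus and minus logarithms goes back to Pollack \cite{Pol}. B\"uy\"ukboduk and Lei \cite{BL1} constructed signed Beilinson--Flach classes when one of the two forms is ordinary, in which case the geometric range suffices. For two non-ordinary forms, a signed factorization was conjectured by B\"uy\"ukboduk, Lei, Loeffler and Venkat \cite{BLLV}, who proved the part of it that is visible in the geometric range.

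The only earlier proof of \eqref{eq:main} known to us is that of \cite{BLV}. It first uses explicit reciprocity laws, the non-vanishing of $p$-adic $L$-values (see \cite{AL}) and an Euler system argument to show that Iwasawa cohomology is free of rank two. It then writes the four classes as images of one element of the exterior square under Perrin-Riou functionals, up to a denominator. Finally, it locates the zeros of this denominator by means of Selmer complexes and $(\varphi,\Gamma)$-modules. The resulting signed classes are used in \cite{BL2} to build a rank-two Euler system. In a different direction, Loeffler and Zerbes \cite{LZ2} have recently shown how to bound analytic Selmer groups directly from unbounded classes.

Theorem~\ref{thmB} replaces all three steps. Even outside the geometric range, the values of $\BF^{\lambda,\mu}_{m,\chi}$ come from applying overconvergent projectors to an \'etale class, whose coefficients involve a power $(x\otimes y-y\otimes x)^j$ of the determinant with $j\le 2k+1$. Each monomial of this power has degree at most $k$ in $y$ in one of the two tensor factors. On that factor the overconvergent projector is classical, by Euler's identity, and there the two $p$-stabilizations can be compared. This argument was suggested by the Berger--Breuil description \cite{BB} of pairs of distributions that are related on locally polynomial functions of degree at most $k$, although no result of that paper is used.

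What we import is the construction of the unbounded classes in \cite{KLZ,LZ}, together with their basic properties. These are also the starting point of \cite{BLV}, and they are stated in Section~\ref{sec:BF}. None of them compares different $p$-stabilizations outside the geometric range. The idea of controlling denominators uniformly in $m$ through an $H^0$ is taken from \cite[Remark~2.4.6 and Proposition~2.4.7]{LZ}.

\section{Beilinson--Flach elements}\label{sec:BF}
This section recalls the construction of the unbounded classes and contains nothing new; see also \cite{GGX} for an exposition. We use symmetric powers where \cite{KLZ,LZ} use symmetric tensors. This changes the classes and maps of degree $j$ below by non-zero rational factors that depend only on $j$. All cohomology is continuous, and is taken over rings of $S$-integers for a suitable finite set $S$.

\subsection{Classes on modular curves}
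Let $M\ge1$ be prime to $c$. The curve $Y=Y_1(Np)$ classifies elliptic curves $A$ with a point $P$ of order $Np$. The curve $Y_M=Y(M,MNp)$ classifies triples $(A,e_1,e_2)$, where $e_1$ and $e_2$ are independent points of orders $M$ and $MNp$. We view $Y_M$ as a curve over $\QQ(\mu_M)$ through the Weil pairing of $e_1$ and $Npe_2$. There are maps
\begin{align*}
u&:Y_M\to Y_M, & (A,e_1,e_2)&\mapsto(A,\,e_1+Npe_2,\,e_2),\\
t&:Y_M\to Y_{\QQ(\mu_M)}, & (A,e_1,e_2)&\mapsto(A/\langle e_1\rangle,\,Me_2),\\
\pr_1&:Y\to Y_1(N), & (A,P)&\mapsto(A,\,pP),\\
\pr_2&:Y\to Y_1(N), & (A,P)&\mapsto(A/\langle NP\rangle,\,P),
\end{align*}
of which the first two are defined over $\QQ(\mu_M)$. (For $N\le3$, read $Y_1(N)$ as a stack; we only use rational coefficients on it.) Each map comes with an evident isogeny, either the identity or the quotient map. This isogeny acts on the coefficients whenever we push forward.

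Let $\sH$ be the $p$-adic Tate module of the universal elliptic curve. On $Y$ (resp.\ $Y_M$), let $\sP\subset\sH$ consist of the vectors whose reduction modulo $p$ generates the subgroup of order $p$ of $\langle P\rangle$ (resp.\ $\langle e_2\rangle$). Let $\Lambda(\sP)$ be the sheaf of $\ZZ_p$-valued measures on $\sP$, and set
\[
\sM_j=\Lambda(\sP)\otimes\Sym^j\sH\qquad(j\ge0).
\]
Concretely, $\sM_j$ is the pro-system whose $s$-th term has stalks $\bigoplus_{x\in\sP\bmod p^s}[x]\otimes\Sym^j(\sH/p^s)$. The isogeny attached to $t$ is injective on $\langle e_2\rangle$, so it maps $\sP$ into $\sP$. Hence $t_*$ and $u_*$ are defined with coefficients in $\sM_j$.

Let $\sA$ be a pro-system of locally constant sheaves of finite free $\ZZ/p^s$-modules on one of these curves $Z$. We write
\[
\HH(Z,\sA)=H^1(Z_{\overline\QQ},\sA(1)),
\]
which is a profinite group. Since $Y_M$ is affine, push-forward along the diagonal, the Hochschild--Serre spectral sequence and the K\"unneth formula give a map
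\[
\AJ:H^1(Y_M,\sA\otimes\sA(1-j))\lra H^3(Y_M^2,\sA\boxtimes\sA(2-j))\lra H^1\big(\QQ(\mu_M),\HH(Y_M,\sA)^{\widehat\otimes2}(-j)\big),
\]
which is functorial in $\sA$. The Clebsch--Gordan map $\CG_j:\Lambda(\sP)\to\sM_j\otimes\sM_j(-j)$ is given by
\begin{equation}\label{eq:CG}
[x]\longmapsto\sum_{i=0}^j(-1)^i\binom ji\,\big([x]\otimes x^{j-i}y^i\big)\otimes\big([x]\otimes x^iy^{j-i}\big)\otimes\langle x,y\rangle^{\otimes-j}.
\end{equation}
Here $y$ is any vector completing $x$ to a basis, and $\langle\, ,\rangle$ is the Weil pairing.

Let ${}_c\mathcal{EI}\in H^1(Y_M,\Lambda(\sP)(1))$ be the Eisenstein--Iwasawa class of the pair $(A,e_2)$ \cite[\S4]{KLZ}, moved from the torsor of $p$-power division points of $e_2$ to $\sP$ by multiplication by $MNp$.

\begin{defn}[{\cite[\S\S5.1, 6.1]{KLZ}}]
Put $z_j=\AJ(\CG_j({}_c\mathcal{EI}))$, and for $a\in(\ZZ/M\ZZ)^\times$ put
\[
\cBF^{[j]}_{M,a}=(t_*\otimes t_*u_*^a)(z_j)\in H^1\big(\QQ(\mu_M),\HH(Y,\sM_j)^{\widehat\otimes2}(-j)\big).
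\]
\end{defn}

We use two standard symmetries \cite[\S\S5.2, 6.1]{KLZ}, which hold because ${}_c\mathcal{EI}$ does not involve $e_1$. Writing $\sigma_d$ for the automorphism $\zeta\mapsto\zeta^d$ of $\QQ(\mu_M)$, they are
\begin{equation}\label{eq:sym}
(u_*\otimes u_*)(z_j)=z_j,\qquad \sigma_d\cdot\cBF^{[j]}_{M,a}=\cBF^{[j]}_{M,ad^{-1}}.
\end{equation}

\subsection{Overconvergent projectors}
Let $\lambda\in\{\pm\alpha\}$. The $p$-stabilization $f_\lambda$ has slope less than $k+1$, and $\alpha\neq-\alpha$. It therefore lies in a Coleman family $\cF_\lambda$ over a small disc $U$ about $k$ in weight space. Let $\kappa$ be the universal character over $U$, and let $\nabla=\kappa'(1)$, a function on $U$ that takes the value $w$ at an integer weight $w$. We shrink $U$ so that $\nabla-k$ generates the ideal of the point $k$ and $\nabla-i$ is a unit for all other integers $i\in[0,2k+1]$.

Let $\mathscr D_U$ be the sheaf dual to the analytic functions on $\sP$ that are homogeneous of weight $\kappa$. By \cite[\S4.6]{LZ}, there is a continuous projection
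\[
\pr_{\cF_\lambda}:H^1(Y_{\overline\QQ},\mathscr D_U(1))\lra M_U(\cF_\lambda)^*
\]
to the Galois representation of the family, which is free of rank two over the ring of bounded functions on $U$. At weight $k$, this map restricts distributions to polynomials of degree $k$ and then projects to the $f_\lambda$-quotient. As in \cite[\S3.5]{LZ} and \cite[\S3.4]{BLLV}, that quotient is identified with $W_f^*$ through
\[
\mathrm{Pr}^\lambda=\pr_f\circ\big(\pr_{1*}+\lambda p^{-k-1}\pr_{2*}\big):\HH(Y,\Sym^k\sH)\lra W_f^*,
\]
where $\pr_f$ is the projection to $W_f^*$ at level $N$.

For $0\le j\le2k+1$, define $\partial_j:\sM_j\to\mathscr D_U$ by taking directional derivatives:
\[
\partial_j\big([x]\otimes v_1\cdots v_j\big)(F)=(\partial_{v_1}\cdots\partial_{v_j}F)(x).
\]
If $j>k$, these distributions kill the polynomials of degree $k$. Thus $\pr_{\cF_\lambda}\circ\partial_j$ vanishes at weight $k$ and is divisible by $\nabla-k$. This allows the following definition.

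\begin{defn}[{\cite[\S5.2]{LZ}}]
We put
\[
\pr^{[j]}_{\cF_\lambda}=\frac{\pr_{\cF_\lambda}\circ\partial_j}{\nabla(\nabla-1)\cdots(\nabla-j+1)},
\]
and we let $\pi_\lambda^{[j]}:\HH(Y,\sM_j)\to W_f^*$ be its specialization at weight $k$. This map is continuous and Galois equivariant.
\end{defn}

For $j\le k$ the denominator does not vanish at $k$, and the projector is classical:
\begin{equation}\label{eq:classical}
\pi_\lambda^{[j]}=\mathrm{Pr}^\lambda\circ\mom,\qquad\text{where}\quad\mom:\sM_j\to\Sym^k\sH,\quad[x]\otimes v\mapsto x^{k-j}v .
\end{equation}
Indeed, identify $\Sym^k\sH\otimes\QQ_p$ with the dual of the homogeneous polynomials of degree $k$, so that $x^k$ is evaluation at $x$. Then $\partial_j([x]\otimes v)$ restricts to $k(k-1)\cdots(k-j+1)\,x^{k-j}v$.

\subsection{Interpolation and twisting}
An element $F\in\cH_{k+1}$ is a $(p-1)$-tuple of power series in $\gamma-1$, one for each character of the torsion subgroup of $\Gamma$. For $n\ge1$, let $|F|_n$ be the largest of their Gauss norms at the radius $\rho_n=p^{-1/(p^{n-1}(p-1))}$. The norm
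\[
\|F\|=\sup_{n\ge1}\,p^{-(k+1)n}|F|_n
\]
is equivalent to the usual norm on distributions of order $k+1$ \cite[\S II]{Col}. It is unchanged by multiplication by elements of $\Gamma$ and by twisting by $\chi_\cyc$. Using the lattice $R_f$, we extend it to Galois-invariant norms on $W_f^*\otimes W_f^*\otimes\cH_{k+1}^\iota$ and $W\otimes\cH_{k+1}^\iota$. As in \cite{LZ}, cocycles with values in these modules are continuous for the weak topology. In particular, their specializations at characters are continuous.

For $r\ge 1$ prime to $cpN$, let
\[
\BF_r^{\lambda,\mu}\in H^1(\QQ(\mu_r),W_f^*\otimes W_f^*\otimes\cH_{k+1}^\iota)
\]
be the specialization at the weights $(k,k)$ of the class ${}_c\cBF^{[\cF_\lambda,\cF_\mu]}_{r,1}$ of \cite[Theorem~5.4.2]{LZ}.

\begin{proposition}[Loeffler--Zerbes]\label{prop:LZ}
These classes have the following properties.
\begin{itemize}
\item[i)] For $0\le j\le2k+1$ and $n\ge1$, the image of $\BF_r^{\lambda,\mu}$ in $H^1(\QQ(\mu_{rp^n}),W_f^*\otimes W_f^*(-j))$ is
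\[
c_j\,(\lambda\mu)^{-n}\,\big(\pi_\lambda^{[j]}\otimes\pi_\mu^{[j]}\big)\big(\cBF^{[j]}_{rp^n,1}\big),
\]
where $c_j\in\QQ^\times$ depends only on $j$.
\item[ii)] For $0\le j\le k$ and $\theta$ of finite order, $\BF_r^{\lambda,\mu}(\chi_\cyc^j\theta)$ depends on $(\lambda,\mu)$ only through the product $\lambda\mu$.
\item[iii)] There is a constant $B$, independent of $r$, such that the restriction of $\BF_r^{\lambda,\mu}$ to $\QQ(\mu_{rp^\infty})$ is represented by a cocycle whose values have norm at most $B$.
\item[iv)] For a prime $\ell\nmid cpNr$, the corestriction of $\BF_{r\ell}^{\lambda,\mu}$ to $\QQ(\mu_r)$ is $Q_\ell\cdot\BF_r^{\lambda,\mu}$. The element $Q_\ell\in\cO[[\Gal(\QQ(\mu_{rp^\infty})/\QQ)]]$ is independent of $(\lambda,\mu)$, and modulo $\ell-1$ it is a unit multiple of the Rankin--Selberg Euler factor at $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}[References]
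Part (i) is the definition of the class in \cite[\S5.4]{LZ}. There one chooses any integer $h\ge k+1$ and interpolates the elements
\[
c_j\,\big(a_p(\cF_\lambda)a_p(\cF_\mu)\big)^{-n}\big(\pr^{[j]}_{\cF_\lambda}\otimes\pr^{[j]}_{\cF_\mu}\big)\big(\cBF^{[j]}_{rp^n,1}\big),\qquad0\le j\le h,\quad n\ge1,
\]
by means of \cite[Proposition~2.3.3]{LZ}. By the uniqueness in that proposition, the result does not depend on $h$. We take $h=2k+1$.

The same proposition bounds the norm of the resulting class by a constant independent of the base field, times the constant in its congruence hypothesis. That hypothesis is verified by applying the fixed bounded map $\pr^{[h]}_{\cF_\lambda}\otimes\pr^{[h]}_{\cF_\mu}$ to the integral congruences of \cite[\S3.3]{LZ}, so its constant is independent of $r$. This is (iii), the uniformity which also underlies \cite[Theorem~8.1.4(ii)]{LZ}.

Part (ii) is the interpolation formula in the geometric range; see \cite[\S3.5 and Theorem~5.4.2]{LZ}, \cite[\S5.7]{KLZ} and \cite[\S3.4]{BLLV}. If $\theta$ has conductor $p^n>1$, the value is $(\lambda\mu)^{-n}$ times a class independent of $(\lambda,\mu)$. If $\theta$ is trivial, it is
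\[
\Big(1-\frac{p^j\sigma_p}{\lambda\mu}\Big)\Big(1+\frac{\lambda\mu}{p^{1+j}\sigma_p}\Big)^2\Big(1-\frac{\lambda\mu}{p^{1+j}\sigma_p}\Big)
\]
times such a class. Finally, (iv) is the tame norm relation of \cite{LLZ,KLZ}; see \cite[\S8.1]{LZ} and \cite[\S3.4]{BLLV} for the present setting.
\end{proof}

\begin{defn}\label{def:twist}
For $m\in\cR$, the class $\BF^{\lambda,\mu}_{m,\chi}$ is obtained by twisting $\BF^{\lambda,\mu}_{mN_\chi}$ by $\chi_\cyc\chi$ and corestricting from $\QQ(\mu_{mN_\chi})$ to $\QQ(m)$.
\end{defn}

Thus $\BF^{\lambda,\mu}_{m,\chi}(\chi_\cyc^{j+1}\theta)$ is the image of $\BF^{\lambda,\mu}_{mN_\chi}(\chi_\cyc^j\theta)$ under a linear map independent of $(\lambda,\mu)$. Property (iv) passes to the twisted classes and gives their distribution relations. Property (iii) passes to them with the same $B$. Indeed, corestriction commutes with restriction to the cyclotomic towers by linear disjointness, and on cocycles it is a finite sum of Galois translates.

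\section{A relation beyond the geometric range}
Our aim in this section is to prove Theorem~\ref{thmB}. We first single out a subsheaf of $\sM_j$ on which the projectors are classical, and then compare the two $p$-stabilizations on it.

\subsection{The classical part of the coefficients}
Suppose that $k<j\le2k+1$. Consider the map
\[
e:\sM_k\lra\sM_j,\qquad[x]\otimes v\longmapsto[x]\otimes x^{j-k}v,
\]
and let $q:\sM_j\to\sQ$ be its cokernel. Every $x\in\sP$ is part of a basis of $\sH$. Hence $e$ is injective, and $\sQ$ is again a pro-system of sheaves of finite free $\ZZ/p^s$-modules. The formula for $e$ shows that it commutes with $t_*$ and $u_*$.

\begin{lemma}\label{lem:euler}
We have $\pi_\lambda^{[j]}\circ e=\pi_\lambda^{[k]}$ on $\HH(Y,\sM_k)$.
\end{lemma}

\begin{proof}
If $F$ is homogeneous of weight $\kappa$, then $G=\partial_{v_1}\cdots\partial_{v_k}F$ is homogeneous of weight $\kappa-k$. Differentiating $G(ax)=\kappa(a)a^{-k}G(x)$ a total of $j-k$ times at $a=1$ gives Euler's identity
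\[
(\partial_x^{\,j-k}G)(x)=(\nabla-k)\cdots(\nabla-j+1)\,G(x).
\]
In other words, $\partial_j\circ e=(\nabla-k)\cdots(\nabla-j+1)\,\partial_k$. Since $M_U(\cF_\lambda)^*$ is torsion-free, we get $\pr^{[j]}_{\cF_\lambda}\circ e=\pr^{[k]}_{\cF_\lambda}$. Now specialize at weight $k$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $\phi,\phi':\HH(Y_M,\sM_j)\to W_f^*$ be continuous $G_{\QQ(\mu_M)}$-equivariant homomorphisms with $\phi\circ e=\phi'\circ e=0$. Then $(\phi\otimes\phi')(z_j)=0$.
\end{lemma}

\begin{proof}
Consider the $i$-th term of \eqref{eq:CG}. If $i\le k$, then $x^{j-k}$ divides $x^{j-i}y^i$. If $i\ge k+1$, then $i\ge j-k$ because $j\le2k+1$, and so $x^{j-k}$ divides $x^iy^{j-i}$. In either case one of the two factors lies in the image of $e$. Therefore $(q\otimes q)\circ\CG_j=0$, and the functoriality of $\AJ$ gives $(q\otimes q)(z_j)=0$.

An affine curve over $\overline\QQ$ has no $H^2$, and inverse limits of finite groups are exact. Hence
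\[
\HH(Y_M,\sM_k)\xrightarrow{\ e\ }\HH(Y_M,\sM_j)\xrightarrow{\ q\ }\HH(Y_M,\sQ)\lra0
\]
is an exact sequence of profinite groups. So $\phi$ and $\phi'$ factor continuously through $q$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:proofB}
Let $0\le j\le2k+1$ and $M=rp^n$, where $r=mN_\chi$ and $n\ge2$. Put $b=M/p$ and
\[
\delta_j=\pi^{[j]}_\alpha-\pi^{[j]}_{-\alpha},\qquad\phi_j=\delta_j\circ t_*\circ(1-u_*^b):\HH(Y_M,\sM_j)\lra W_f^*.
\]

\begin{lemma}\label{lem:level}
If $j\le k$, then $\phi_j=0$. If $j>k$, then $\phi_j\circ e=0$.
\end{lemma}

\begin{proof}
Suppose that $j\le k$. The map $\mom$ commutes with $t_*$ and $u_*$, so \eqref{eq:classical} gives
\[
\phi_j=2\alpha p^{-k-1}\,\pr_f\circ(\pr_2\circ t)_*\circ(1-u_*^b)\circ\mom .
\]
The map $\pr_2\circ t$ sends $(A,e_1,e_2)$ to $(A/\langle e_1,MNe_2\rangle,\,Me_2)$, and its isogeny is the quotient map. The automorphism $u^b$ replaces $e_1$ by $e_1+MNe_2$, which does not change the subgroup $\langle e_1,MNe_2\rangle$. Hence $(\pr_2\circ t)_*\circ u_*^b=(\pr_2\circ t)_*$, and $\phi_j=0$.

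If $j>k$, then $\phi_j\circ e=\phi_k=0$ by Lemma~\ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We have $(\phi_j\otimes\phi_ju_*)(z_j)=0$. For $j\le k$ this is Lemma~\ref{lem:level}. For $j>k$ it follows from Lemmas~\ref{lem:level} and~\ref{lem:pigeon}, since $u_*$ commutes with $e$.

Put $y_a=(\delta_j\otimes\delta_j)(\cBF^{[j]}_{M,a})$. The first identity in \eqref{eq:sym} gives
\[
\big((1-u_*^b)\otimes(1-u_*^b)\big)(z_j)=\big(1\otimes(2-u_*^b-u_*^{-b})\big)(z_j),
\]
so the vanishing above reads $2y_1-y_{1+b}-y_{1-b}=0$. As $n\ge2$, we have $(1+b)(1-b)\equiv1\bmod M$, and $\sigma=\sigma_{1+b}$ generates the group $\Gal(\QQ(\mu_M)/\QQ(\mu_{M/p}))$ of order $p$. By the second identity in \eqref{eq:sym},
\[
(2-\sigma-\sigma^{-1})\,y_1=0\qquad\text{in }H^1(\QQ(\mu_M),W_f^*\otimes W_f^*(-j)).
\]
View $\theta$ as a character of $\Gal(\QQ(\mu_M)/\QQ(\mu_r))$. Its conductor is $p^n$, so $\theta(\sigma)\ne1$ and $2-\theta(\sigma)-\theta(\sigma)^{-1}\neq0$. The $\theta$-component of $y_1$ is therefore zero.

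Finally, $\delta_j\otimes\delta_j=\alpha^{-2}\sum_{\lambda,\mu}\lambda\mu\;\pi_\lambda^{[j]}\otimes\pi_\mu^{[j]}$. By Proposition~\ref{prop:LZ}(i), the class $c_j\alpha^2y_1$ is thus the image of $\sum_{\lambda,\mu}(\lambda\mu)^{n+1}\BF_r^{\lambda,\mu}$. We conclude that
\[
\sum_{\lambda,\mu}(\lambda\mu)^{n+1}\,\BF_r^{\lambda,\mu}(\chi_\cyc^j\theta)=0\qquad(0\le j\le2k+1).
\]
Twisting as in Definition~\ref{def:twist} replaces $j$ by $j+1$ and gives the theorem.
\end{proof}

\section{Signed classes}
It remains to divide by the logarithms, with denominators that do not depend on $m$. We do this on cocycles, for which \textbf{(H0)} provides preferred representatives.

\subsection{Division by logarithms}
The zeros of our logarithms are simple. They are the characters $\chi_\cyc^j\theta$, with $\theta$ of finite order and conductor $p^n$, such that:
\begin{itemize}
\item $1\le j\le2k+2$ and $n\ge3$ is odd, for $\log^+$;
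\item $1\le j\le2k+2$ and $n\ge2$ is even, for $\log^-$;
\item $1\le j\le k+1$ and $n\ge0$ is arbitrary, for $\log^\bullet=\log^\circ$.
\end{itemize}
We need the following form of Pollack's growth estimate.

\begin{lemma}\label{lem:growth}
For all $\clubsuit$ and all $n\ge1$, we have $|\log^\clubsuit|_n\ge p^{(k+1)(n-4)}$.
\end{lemma}

\begin{proof}
Gauss norms are multiplicative. The constant and leading coefficients of $\Phi_{p^i}(\gamma_j)/p$ show that
\[
|\Phi_{p^i}(\gamma_j)/p|_n\ge\max\big(1,\,p^{1-p^{i-n}}\big).
\]
At least $(n-1)/2$ of the integers $1\le i\le n$ have a given parity, and $\sum_{i\le n}p^{i-n}<3/2$. So each of the $2k+2$ factors of $\log^\pm$ has norm at least $p^{n/2-2}$. For the other logarithm, the coefficient of $(\gamma-1)^{p^n}$ gives $|\log_p(\gamma_j)|_n\ge p^n\rho_n^{p^n}\ge p^{n-2}$.
\end{proof}

\begin{proposition}\label{prop:divide}
Assume \textup{\textbf{(H0)}}, and let $K=\QQ(m)$ with $m\in\cR$.
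\begin{itemize}
\item[i)] Multiplication by $\log^\clubsuit$ is an injection $\HIw(K,W)\to H^1(K,W\otimes\cH_{k+1}^\iota)$, and $\HIw(K,T)$ has no $p$-torsion.
\item[ii)] Suppose that $z\in H^1(K,W\otimes\cH_{k+1}^\iota)$ vanishes at every zero of $\log^\clubsuit$, and that its restriction to $K(\mu_{p^\infty})$ is represented by a cocycle with values of norm at most $B$. If $C\ge p^{4(k+1)}B$ is a power of $p$, then $Cz\in\log^\clubsuit\cdot\HIw(K,T)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $S$, and let $G_\infty$ be the normal subgroup fixing $\mu_{p^\infty}$. The extension $K(\mu_{p^\infty})/\QQ(\mu_p)$ is pro-$p$, so \textbf{(H0)} implies that $(T/\varpi T)^{G_\infty}=0$. We may therefore choose $g_1,\dots,g_d\in G_\infty$ such that
\[
T\lra T^d,\qquad v\longmapsto\big((g_i-1)v\big)_i
\]
is injective modulo $\varpi$. This map then has an $\cO$-linear left inverse $s$.

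Let $D$ be one of $\Lambda$, $\cH_{k+1}$ or the field of values of a character of $\Gamma$, and extend $s$ to $T\otimes D^\iota$ by linearity. For a cocycle $\xi$ on $G$ or $G_\infty$ with values in $T\otimes D^\iota$, put
\[
\xi^\natural(g)=\xi(g)-(g-1)\,s\big(\xi(g_1),\dots,\xi(g_d)\big).
\]
The $g_i$ act trivially on $D^\iota$, so $\xi^\natural=0$ whenever $\xi$ is a coboundary. Thus $\xi^\natural$ is a representative of the class of $\xi$ which depends only on that class. Its formation commutes with $\Lambda$-linear maps in $D$ and with restriction to $G_\infty$. Part (i) follows, since multiplication by $p$ or by $\log^\clubsuit$ is injective on the values of cocycles.

For (ii), let $\xi=\xi^\natural$ represent $z$. The operation $\natural$ does not increase supremum norms, so $\|\xi(g)\|\le B$ for $g\in G_\infty$. For arbitrary $g\in G$, the cocycle relation gives
\[
(g_i-1)\,\xi(g)=g\,\xi(g^{-1}g_ig)-\xi(g_i),
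\]
and applying $s$ shows that $\|\xi(g)\|\le B$ in this case too.

If $\eta$ is a zero of $\log^\clubsuit$, then $g\mapsto\xi(g)(\eta)$ is the preferred representative of $z(\eta)=0$, and so it vanishes identically. Since the zeros are simple, we may write $\xi(g)=\log^\clubsuit\cdot\,\xi'(g)$, where the coordinates of $\xi'(g)$ are power series converging on the open unit disc. By Lemma~\ref{lem:growth} and the multiplicativity of Gauss norms,
\[
|\xi'(g)|_n\le B\,p^{(k+1)n}\,p^{-(k+1)(n-4)}=p^{4(k+1)}B\qquad\text{for all }n\ge1 .
\]
Letting $n\to\infty$, so that $\rho_n\to1$, we find that $C\xi'(g)\in T\otimes\Lambda^\iota$.

The function $C\xi'$ is a cocycle because $\log^\clubsuit$ is not a zero divisor. To see that it is continuous, note that evaluation at the characters $\eta$ with $\log^\clubsuit(\eta)\ne0$ embeds the compact space $T\otimes\Lambda$ homeomorphically into a product of finite-dimensional spaces. Each coordinate $g\mapsto C\xi(g)(\eta)/\log^\clubsuit(\eta)$ is continuous. Hence $C\xi'$ defines a class in $\HIw(K,T)$, whose product with $\log^\clubsuit$ is $Cz$.
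\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{sec:proofA}
Let $Z_m^+,Z_m^-,Z_m^\bullet,Z_m^\circ$ be the four entries of the left-hand side of \eqref{eq:main}. We claim that $Z_m^\clubsuit$ vanishes at every zero of $\log^\clubsuit$. We have
\[
Z_m^+=\sum_{\lambda,\mu}\BF^{\lambda,\mu}_{m,\chi},\qquad Z_m^-=\sum_{\lambda,\mu}\lambda\mu\,\BF^{\lambda,\mu}_{m,\chi}.
\]
Since $\lambda\mu=\pm\alpha^2$, the coefficient $(\lambda\mu)^{n+1}$ equals $\alpha^{2n+2}$ for odd $n$ and $\alpha^{2n}\lambda\mu$ for even $n$. So the claim for $\clubsuit=\pm$ is Theorem~\ref{thmB}. Each of $Z_m^\bullet$ and $Z_m^\circ$ has the form $2\alpha(\BF_{m,\chi}^{\lambda,\mu}-\BF_{m,\chi}^{-\lambda,-\mu})$, and for these the claim is Proposition~\ref{prop:LZ}(ii).

The matrix in \eqref{eq:main} has entries in $\cO$, so every $Z_m^\clubsuit$ satisfies the bound of Proposition~\ref{prop:LZ}(iii) with the same $B$. Fix a positive power $C$ of $p$ with $C\ge p^{4(k+1)}B$. By Proposition~\ref{prop:divide}, there is a unique $\BF^\clubsuit_{m,\chi}\in\HIw(\QQ(m),W)$ with $Z_m^\clubsuit=\log^\clubsuit\BF^\clubsuit_{m,\chi}$, and $C\cdot\BF^\clubsuit_{m,\chi}\in\HIw(\QQ(m),T)$.

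Finally, let $\ell$ be a prime with $m\ell\in\cR$, and let $Q_{\ell,\chi}$ be the twist of the element $Q_\ell$ of Proposition~\ref{prop:LZ}(iv). It does not depend on $(\lambda,\mu)$, so $\mathrm{cor}(Z^\clubsuit_{m\ell})=Q_{\ell,\chi}Z^\clubsuit_m$. By Proposition~\ref{prop:divide}(i) we may cancel $\log^\clubsuit$, which gives
\[
\mathrm{cor}_{\QQ(m\ell)/\QQ(m)}\big(\BF^\clubsuit_{m\ell,\chi}\big)=Q_{\ell,\chi}\cdot\BF^\clubsuit_{m,\chi}.
\]
This completes the proof. \qed

\begin{remark}
The usual modification that replaces $Q_{\ell,\chi}$ by the exact Euler factor \cite[\S7.3]{LLZ} takes integral linear combinations of the classes at the levels dividing $m$, with coefficients independent of $(\lambda,\mu)$. It therefore preserves both \eqref{eq:main} and the constant $C$.
\end{remark}

\begin{remark}\label{rk:descent}
In \cite{BLV}, the field $E$ is only required to contain $\alpha^2$. If $\alpha\notin E$, apply Theorem~\ref{thmA} over $E(\alpha)$. The non-trivial automorphism of $E(\alpha)/E$ exchanges $\cF_\alpha$ with $\cF_{-\alpha}$ and $\mathrm{Pr}^\alpha$ with $\mathrm{Pr}^{-\alpha}$. Hence it sends $\BF_{m,\chi}^{\lambda,\mu}$ to $\BF_{m,\chi}^{-\lambda,-\mu}$ and fixes each $Z_m^\clubsuit$. By uniqueness it fixes the classes $C\cdot\BF_{m,\chi}^\clubsuit$, which therefore have coefficients in $\cO$.
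\end{remark}

\subsection{Comparison of hypotheses}
We finish by checking that Theorem~\ref{thmA} applies whenever \cite[Theorem~A]{BLV} does. The hypothesis \textbf{(Im)} of that paper asks that the image of $G_\QQ$ in $\mathrm{Aut}(W_f)$ contain a conjugate of $\mathrm{SL}_2(\ZZ_p)$. Its hypothesis $(\Psi_1)$ requires, among other things, that $\epsilon_f\chi^{-1}$ take a value that is not congruent to $\pm1$ modulo $\varpi$.

\begin{lemma}\label{lem:H0}
The hypotheses \textup{\textbf{(Im)}} and $(\Psi_1)$ imply \textup{\textbf{(H0)}}.
\end{lemma}

\begin{proof}
The group $\mathrm{SL}_2(\ZZ_p)$ spans $M_2(\cO)$, so every lattice in $E^2$ that it stabilizes is homothetic to $\cO^2$. It is also perfect, as $p\ge5$. Thus, in a suitable basis of $R_f^*$, the image of $G_{\QQ^{\mathrm{ab}}}$ contains $\mathrm{SL}_2(\ZZ_p)$. The symmetric square of the standard representation of $\mathrm{SL}_2(\mathbb F_p)$ has no non-zero invariants. So the $G_{\QQ^{\mathrm{ab}}}$-invariants of $T/\varpi T$ form the line of alternating tensors.

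The group $G_{\QQ(\mu_p)}$ acts on this line by the reduction of $\epsilon_f^{\pm1}\chi$, where the sign depends on conventions. Since $N$, $N_\chi$ and $p$ are pairwise coprime, this action is trivial only if $\epsilon_f$ and $\chi$ are both trivial modulo $\varpi$. That is excluded by $(\Psi_1)$.
\end{proof}

\end{document}
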